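\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb R}
\def\mm{\mathfrak m}
\begin{document}

\begin{center}{\Large Freud's conjecture for measures with local statistics\\ and a converse to the conjecture of Valent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\small\textbf{Abstract.} Freud's asymptotic formula for the Jacobi parameters is proved for every measure whose fine structure has a limit distribution with dense enough support. A converse to Valent's conjecture follows.}

\noindent\textbf{Keywords:} moment problems, Jacobi matrices, Freud's conjecture, birth--death processes.
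\end{quote}

\footnotetext{AMS subject classifications: 42C05, 44A60, 47B36.}

\section{Introduction}

Valent \cite{V} predicted the growth of the Nevanlinna matrices of birth--death processes with polynomial rates. In the form given to it by Berg and Szwarc \cite{BS}, his conjecture concerns the recurrence
\[ xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1} \]
with $a_n=n^p$, $b_n=0$, $p>1$. It states that the Nevanlinna matrix has order $1/p$ and type $\frac12B(\frac1{2p},1-\frac1p)$, where $B$ is the beta function. The order was found by Romanov \cite{Ro} and the type by Bochkov \cite{Bo}. Later papers, such as \cite{P,LRW}, estimate the growth for much more general coefficients. All these results go from the coefficients to the spectrum. We ask the opposite question: which spectral data force $a_n$ to be asymptotic to a power of $n$?

For weights this question goes back to Freud \cite{F}. He conjectured that the orthonormal polynomials for $|x|^\beta e^{-|x|^\alpha}dx$, $\alpha>0$, satisfy
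\begin{equation}\label{freud}
a_n\sim \tfrac12R_n,\qquad b_n=o(R_n),\qquad R_n=(\kappa n)^{1/\alpha},\quad \kappa=B\left(\tfrac\alpha2,\tfrac12\right).
\end{equation}
The asymptotics of $(a_1\cdots a_n)^{1/n}$ was obtained by Rakhmanov \cite{Ra} and by Mhaskar and Saff \cite{MS}. The conjecture itself was proved by Lubinsky, Mhaskar and Saff \cite{LMS}; see \cite{T,KM,LL} for refinements and for exponents other than powers. These theorems concern weights that behave regularly at infinity. The size of the weight alone is not enough, for a factor uniformly close to $1$ can destroy \eqref{freud} (see the Overview). Moreover, the spectral measures of an indeterminate Jacobi matrix are discrete, and their masses may fluctuate strongly.

We show that \eqref{freud} holds as soon as the fine structure of the measure has \emph{some} limit distribution and the support is not too sparse. Neither smoothness nor absolute continuity is needed, and the limit distribution does not affect the answer.

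Fix $\alpha>0$ and put $\xi(x)=|x|^\alpha\sgn x$. For a positive measure $\mu\ne0$ on $\R$, let $\tilde\mu$ be the image of $e^{|x|^\alpha}d\mu(x)$ under $\xi$. Write $\|\omega\|_\eta=\int e^{-\eta|t|}d\omega(t)$. Let $\mathcal M$ be the Polish space of positive measures with $\|\omega\|_1=1$ and $\|\omega\|_\eta<\infty$ for all $\eta>0$. Convergence in $\mathcal M$ means vague convergence together with boundedness of each $\|\cdot\|_\eta$.

\begin{definition}
The measure $\mu$ has local statistics if $\|\tilde\mu\|_\eta<\infty$ for all $\eta>0$ and the normalised translate
\[ \omega_s=\tilde\mu(s+\cdot)/\|\tilde\mu(s+\cdot)\|_1 , \]
with $s$ uniformly distributed between $0$ and $\pm Y$, converges in law in $\mathcal M$ as $Y\to\infty$. The two limit random measures are denoted by $\omega^\pm$.
\end{definition}

Put
\[ \dens\omega=\liminf_{L\to\infty}\frac{\#(\supp\omega\cap[-L,L])}{2L},\qquad
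\Delta_\alpha=\begin{cases}\frac1{2\pi}\tan\frac{\pi\alpha}2,&\alpha<1,\\ \infty,&\alpha\ge1.\end{cases} \]
If the support has a finite accumulation point, then $\dens\omega=\infty$.

\begin{theorem}\label{main}
If $\mu$ has local statistics and $\dens\omega^\pm\ge\Delta_\alpha$ almost surely, then the Jacobi parameters of $\mu$ satisfy \eqref{freud}.
\end{theorem}

The constant $\Delta_\alpha$ is sharp. Here are some measures with local statistics.

(a) Any measure with both tails, $\mu([x,\infty))$ and $\mu((-\infty,-x])$, satisfying the Gumbel condition $T(x+tx^{1-\alpha}/\alpha)/T(x)\to e^{-t}$, $t\in\R$. Here $\omega^\pm=dt/2$. This covers all weights $|x|^\beta e^{-Q(x)}$ with $Q'(x)\sim\alpha|x|^{\alpha-1}\sgn x$, and many singular measures.

(b) Periodic structures, such as $(2+\sin|x|^\alpha)e^{-|x|^\alpha}dx$ or $\sum_{k\in\mathbb Z}e^{-|k|h}\delta_{\xi^{-1}(kh)}$.

(c) By Birkhoff's theorem, almost every $\mu$ with $d\tilde\mu=e^{X}d\nu$. Here the random measure $\nu\neq0$ and the increments of the process $X$ are jointly stationary and ergodic, $\nu$ has finite intensity, and $X(s)=o(|s|)$. For instance, $\nu$ may be a Poisson process and $X$ an independent Brownian motion.

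Theorem \ref{main} allows one to read Valent's formula backwards.

\begin{theorem}\label{conv}
Let $p>1$, $\alpha=1/p$. Let $(\lambda_k)_{k\in\mathbb Z}$ be the union, in increasing order, of the spectra of two different self-adjoint extensions of an indeterminate Jacobi matrix, and let $\xi_k=\xi(\lambda_k)$. Assume that

{\rm(i)} for $s$ uniformly distributed between $0$ and $\pm Y$, the configuration $\{\xi_k-s\}$ converges in law as $Y\to\infty$ to an ergodic point process, with the same intensity $\Delta\in(0,\infty)$ for both signs;

{\rm(ii)} $\sum_{|k|\le K}(\xi_{k+1}-\xi_k)^{-\delta}=O(K)$ for some $\delta>0$.

\noindent Then the Nevanlinna matrix has order $1/p$ and type $\tau=\pi\Delta/(2\sin\frac\pi{2p})$, and
\[ a_n\sim\left(\frac1{2\tau}B\Big(\frac1{2p},1-\frac1p\Big)\right)^pn^p,\qquad b_n=o(n^p). \]
\end{theorem}

Conditions (i) and (ii) allow asymptotically equal spacing, Poisson statistics and random matrix statistics alike. No remainder estimate for $\lambda_k$ is assumed. For the recovery of an indeterminate Jacobi matrix from two spectra, see \cite{SW}.

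The proof of Theorem \ref{main} uses a quantity $d_n(z)\le1$, a transmission coefficient of the Jacobi matrix at the site $n$. We show that for $z$ close to the real line it depends essentially only on the fine structure of $\mu$ near $z$, so its mean value has a limit as $n\to\infty$. A deterministic, microscopic form of Kotani's argument \cite{K,S} shows that this mean value is close to the maximum for some $n$. Hence it is so for all large $n$, and this forces \eqref{freud}. The idea that absence of reflection determines the limits of the Jacobi parameters is that of Remling's theorem \cite{Re}. We also use the discretisation of potentials as in \cite{T}, and trace estimates in the spirit of Landau \cite{La}.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
Let $\mu_n$ be the image of $\mu$ under $x\mapsto x/R_n$. In this section $p_m,a_m,b_m$ refer to $\mu_n$, so we must prove that $a_n\to1/2$ and $b_n\to0$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.

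Put $V(x)=\kappa|x|^\alpha$, $\Omega=(-1,1)\setminus\{0\}$, and
\[ \rho(x)=\frac1\pi\int_{|x|}^1\frac{d(r^\alpha)}{\sqrt{r^2-x^2}}\quad(x\in\Omega),\qquad U(z)=2\int_\Omega\log\Big|1-\frac zt\Big|\rho(t)\,dt , \]
with $\rho=0$ outside $\Omega$. This is Ullman's probability density. It is smooth on $\Omega$ and belongs to $L^r$ for some $r>1$. Since it is a mixture of arcsine densities, $U(x)=2\int_0^{\min(1,|x|)}\operatorname{arcosh}(|x|/r)\,d(r^\alpha)$ for real $x$. Hence $U=V$ on $[-1,1]$ and $U<V$ on the rest of $\R$. Also
\begin{equation}\label{crit}
\frac{\rho(x)}{|V'(x)|}=\frac1{\pi\kappa}\int_1^{1/|x|}\frac{r^{\alpha-1}dr}{\sqrt{r^2-1}}<\frac1{\pi\kappa}\int_1^{\infty}\frac{r^{\alpha-1}dr}{\sqrt{r^2-1}}=\Delta_\alpha .
\end{equation}

Suppose that $\omega_{s_n}$ converges and $|s_n|\to\infty$. Since $\|\tilde\mu(s_n+\cdot)\|_\eta\ge e^{-\eta|s_n|}\|\tilde\mu\|_\eta$ and $\|\omega_{s_n}\|_\eta$ is bounded for each $\eta$, we have
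\begin{equation}\label{sub}
\|\tilde\mu(s_n+\cdot)\|_1\ge e^{-o(|s_n|)} .
\end{equation}
Consequently $\omega^+$ does not change if $\tilde\mu$ is altered on a half-line $(-\infty,c)$, the norms remaining finite, or is multiplied by $e^{\epsilon(s)}$ with $\epsilon'(s)\to0$ at infinity. The analogous statement holds for $\omega^-$.

For $x\in\Omega$ let $s=\xi(R_nx)=nV(x)\sgn x$, and define
\[ \omega_{n,x}=\omega_s,\qquad \mm_n(x)=e^{-nV(x)}\|\tilde\mu(s+\cdot)\|_1 . \]

\begin{definition}
A sequence $x_n$ is regular if $x_n\to x\in\Omega$ and $\omega_{n,x_n}\to\omega$ with $\dens\omega\ge\Delta_\alpha$. For nonnegative functions on $\Omega$ we write $f_n\lesssim g_n$ if $\limsup_n|\{f_n>Cg_n\}|\to0$ as $C\to\infty$.
\end{definition}

Let $x$ be uniformly distributed on $\Omega$. By Definition 1, the pair $(x,\omega_{n,x})$ converges in law, and the limit law of the second component given $x$ is that of $\omega^{\sgn x}$. By Skorokhod's theorem there are uniformly distributed random variables $x_n$ which almost surely form a regular sequence. Thus, if $f_n(x_n)\to0$ along regular sequences, then $f_n\to0$ in measure. If the $f_n$ are uniformly bounded and $f_n(x_n)$ converges along regular sequences, then $\int_\Omega f_n$ converges.

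Given a regular sequence, \emph{rescaling} means the map $t\mapsto u=n(t-x_n)$. Let $\omega'$ be the image of $\omega$ under division by $|V'(x)|$. The rescaled measure $\mu_n/\mm_n(x_n)$ converges vaguely to $e^{-V'(x)u}d\omega'(u)$, and by \eqref{crit}
\begin{equation}\label{thick}
\dens\omega'>\rho(x).
\end{equation}

Let $P_m$ be the projection in $L^2(\mu_n)$ onto the polynomials of degree less than $m$. For $z=x+iy$, $y>0$, put $w_z(t)=y^2/|t-z|^2$, $\beta_z(t)=(t-\bar z)/(t-z)$, and
\begin{gather*}
e_m(z)=\int w_zp_m^2\,d\mu_n,\qquad A_m(z)=\sum_{k<m}e_k(z)=\tr(w_zP_m),\\
K_m(z)=\sum_{k<m}|p_k(z)|^2,\qquad d_m(z)=\frac{\|[\beta_z,P_m]\|_2}{\sqrt2},\qquad T_m=\frac{K_m}{d_m}.
\end{gather*}
Let $\Gamma_m(z)$ be the Gram matrix of $p_m,p_{m-1}$ in $L^2(w_z\mu_n)$. Note that $\int_\R e_m(x+iy)\,dx=\pi y$. By the Christoffel--Darboux formula,
\begin{equation}\label{CD}
K_m(z)=a_my^{-1}|p_m(z)|^2\,\big|\im\big(p_{m-1}(z)/p_m(z)\big)\big| .
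\end{equation}

\begin{lemma}\label{alg}
The following statements hold, with absolute constants in $O(1)$.

{\rm(i)} $d_m=2a_my^{-1}\sqrt{\det\Gamma_m}\le1$.

{\rm(ii)} $A_m(z)$ differs by at most $2$ from the sum of $w_z$ over the zeros of $p_m$. Moreover, $y\partial_y\log A_m=O(1)$, $y\partial_y\log d_m=O(1)$ and $y\partial_y\log T_m=2A_m+O(1)$.

{\rm(iii)} $\log(T_{m+1}/T_m)\ge2e_m+2e_m(1-d_m-e_m)_+$.
\end{lemma}

\begin{proof}
(i) The identity follows from the Christoffel--Darboux formula and the equality $|\beta_z(s)-\beta_z(t)|^2=4y^{-2}(s-t)^2w_z(s)w_z(t)$. Put $W_m=\|(1-P_m)(t-z)^{-1}\|^2$. For a polynomial $q$ of degree at most $m$,
\begin{equation}\label{rank}
(1-P_m)\frac{q}{t-z}=q(z)\,(1-P_m)\frac1{t-z}.
\end{equation}
Hence both off-diagonal blocks of the unitary operator $\beta_z=1+2iy/(t-z)$ have rank one and norm $2y\sqrt{K_mW_m}$. So $d_m=2y\sqrt{K_mW_m}\le1$.

(ii) On the range of $P_m$, the operators $P_m(t-z)^{-1}$ and $(P_mt-z)^{-1}$ differ by an operator of rank one and norm at most $2/y$. Taking traces gives the first claim. The next two follow from $|y\partial_yw_z|\le2w_z$. The last follows from \eqref{CD} and Harnack's inequality, since $y\partial_y\log|p_m(z)|$ is the sum of $w_z$ over the zeros.

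(iii) Put $c_m=\int p_m(t-z)^{-1}d\mu_n$. Then $W_m-W_{m+1}=|c_m|^2$, and $\int p_kp_m(t-z)^{-1}d\mu_n=p_k(z)c_m$ for $k\le m$. Together with \eqref{rank} this gives
\[ y^{-2}e_m=K_m|c_m|^2+|p_m(z)|^2W_m=K_{m+1}W_m-K_mW_{m+1}. \]
Let $u=2y\sqrt{K_{m+1}W_m}$ and $v=2y\sqrt{K_mW_{m+1}}$. Then $u/v=T_{m+1}/T_m$, $uv=d_md_{m+1}$ and $u^2-v^2=4e_m$. By the Cauchy--Schwarz inequality, $u-v\ge2y|p_m(z)c_m|\ge2e_m$, so $u+v\le2$. Also $(u+v)^2=4uv+(u-v)^2\le4(d_m+e_m)$. Therefore
\[ \log\frac uv\ge2\,\frac{u-v}{u+v}=\frac{8e_m}{(u+v)^2}\ge\frac{2e_m}{\min(1,d_m+e_m)} , \]
and it remains to use $1/r\ge2-r$.
\end{proof}

Let $\theta(s,t)=|s-t|/\sqrt{(1+s^2)(1+t^2)}$ be the chordal distance.

\begin{lemma}\label{rat}
There is an absolute constant $C$ with the following property. Let $g$ be a real function with $|g(s)-g(t)|\le\Lambda\theta(s,t)$ on $\R$, $\Lambda\ge1$, and let $k\ge C\Lambda$ be an integer. Then $|g-\log(N_1/N_2)|\le C\sqrt{\Lambda/k}$ on $\R$ for some positive polynomials $N_1,N_2$ of degree $2k$.
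\end{lemma}

\begin{proof}
Pass to the circle by $x=\tan(s/2)$, and let $d=\lceil\sqrt{\Lambda k}\,\rceil$. By Jackson's theorem we may, with an error $O(\Lambda/d)$, replace $g$ by a trigonometric polynomial of degree $d$ with $|g'|\le\Lambda$. Let
\[ h(s)=\log|1-e^{is-1/d}|^2=-\sum_{j\ne0}|j|^{-1}e^{ijs-|j|/d}. \]
Then $g=\mathrm{const}+h*f$, where $f$ is real, has mean zero, and has $L^2$ norm $O(\Lambda)$ by Parseval's identity. Add the same constant to the positive and negative parts of $f$ to obtain two densities of mass $k$, both at least $k/4\pi$. Divide the circle into $k$ arcs of unit mass for each density, and move the mass of each arc to its barycentre. The arcs have length at most $4\pi/k=O(1/d)$, and $|h''(s)|\le C/(s^2+d^{-2})$ for $|s|\le\pi$. By Taylor's formula the convolution with $h$ changes by at most
$Ck^{-1}\int(s^2+d^{-2})^{-1}ds=O(d/k)$. Finally, each $e^{h(s-s_j)}$ is a positive quadratic polynomial in $x$ divided by $1+x^2$.
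\end{proof}

\subsection{Plan of the proof}
We list the steps here and justify them, under the same numbers, in the next subsection.

Step 1 -- a model space. There are polynomials $D=D_n$ of degree $n$, with zeros in the lower half-plane, such that $D=|D|e^{-i\varphi}$ on $\R$ with $\varphi'/n\to\pi\rho$ in $L^1(\R)$ and locally uniformly on $\Omega$. As is well known, the subspace $H=\{q/|D|:\deg q<n\}$ of $L^2(\R)$ has the reproducing kernel
\[ S(s,t)=\frac{\sin(\varphi(s)-\varphi(t))}{\pi(s-t)} . \]
For a small $\eta>0$ put
\[ Z(s)=\int e^{-\eta n\theta(s,t)}|D(t)|^2d\mu_n(t),\qquad d\nu_n=\frac{|D|^2}{nZ}\,d\mu_n . \]
Then
\begin{equation}\label{cell}
\nu_n(I)\le3/n\quad\text{for every interval $I$ of length $1/n$.}
\end{equation}
Along a regular sequence the rescaled measure $n\nu_n$ converges vaguely to a measure with the same support as $\omega'$.

Step 2 -- changing the weight. Identify $L^2(\mu_n)$ with $L^2(\nu_n)$ by the unitary map $f\mapsto f\sqrt{nZ}/|D|$. Let $\Pi$ be the projection onto $H$ in $L^2(\nu_n)$. Then $\|P_n-\Pi\|_1\le C\eta^{1/4}n$ for large $n$.

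Step 3 -- sampling. Let $E\colon L^2(\R)\to L^2(\nu_n)$ be the operator with kernel $S$, let $\Pi_0$ be the projection onto $H$ in $L^2(\R)$, and let $f_\delta(s)=s/(s+\delta)$. For fixed $\eta$, the norms $\|\Pi-f_\delta(EE^*)\|_1$ and $\|\Pi_0-f_\delta(E^*E)\|_1$ are equal, and
\[ \lim_{\delta\to0}\limsup_{n\to\infty}n^{-1}\|\Pi-f_\delta(EE^*)\|_1=0 . \]

Step 4 -- the local density of zeros:
\[ \lim_{l\to\infty}\limsup_{n\to\infty}\int_\Omega\big|l^{-1}A_n(x+il/n)-\pi\rho(x)\big|\,dx=0 . \]

Step 5 -- the mean transmission converges. The limit
\[ \mathcal D(l)=\lim_{n\to\infty}\int_\Omega\big(1-d_n(x+il/n)\big)dx \]
exists, locally uniformly in $l\ge1$.

Step 6 -- bounds near the real line. For $z=x+i/n$,
\[ 1\lesssim\mm_n(x)K_n(z)\lesssim d_n(z)\le1,\qquad \mm_n(x)\big(p_n(x)^2+p_{n-1}(x)^2\big)\lesssim1 . \]

Step 7 -- no mass escapes. For every $\varepsilon>0$,
\[ \int_{|t|>1+\varepsilon}t^2(p_n^2+p_{n-1}^2)\,d\mu_n\to0 . \]
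In particular, $a_n$ and $b_n$ are bounded.

Step 8 -- Kotani's argument: $\inf_{l\ge1}\mathcal D(l)=0$.

Step 9 -- conclusion. Every limit point $(a,b)$ of $(a_n,b_n)$ satisfies
\begin{equation}\label{fin}
a(2+2\gamma\sigma b-2\gamma a)\ge\gamma/2\qquad\text{whenever }\gamma^2+\sigma^2=1,\ \gamma>0 .
\end{equation}
For $\sigma=0$ this reads $a(1-a)\ge1/4$, so $a=1/2$. Then \eqref{fin} becomes $\gamma\sigma b\ge\gamma-1$. Letting $\sigma\to0$ from both sides gives $b=0$, which proves the theorem.

\subsection{Details}

\textbf{1)} Define $t_j\in[-1,1]$ by $\int_{-1}^{t_j}\rho=j/n$, and put
\[ D(z)=e^{-n\int\rho(t)\log|t|\,dt}\prod_{j=1}^n(z-t_j+in^{-1/2}). \]
The difference between $\sum f(t_j)$ and $n\int f\rho$ is at most the variation of $f$ on $[-1,1]$. Therefore, uniformly on $\R$,
\begin{gather*}
\log|D(x)|^2=nU(x+in^{-1/2})+O(\log n)=nU(x)+o(n),\\
\frac{D'(x)}{D(x)}=n\int\frac{\rho(t)\,dt}{x+in^{-1/2}-t}+O(\sqrt n).
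\end{gather*}
Thus $D'/(nD)\to V'/2-i\pi\rho$ locally uniformly on $\Omega$. Since $\varphi'>0$ and $\int\varphi'=\pi n$, the convergence of $\varphi'/n$ also holds in $L^1$. The bound \eqref{cell} follows from $Z\ge e^{-\eta}\int_I|D|^2d\mu_n$ on $I$.

Let $x_n$ be regular. Put $g=\log|D|^2-nV$ and $v=\xi(R_nt)-\xi(R_nx_n)$. Uniformly in $t\in\R$,
\[ g(t)-g(x_n)=o(n)\theta(t,x_n)-n(V-U)(t),\qquad |v|\le Cn\big(\theta(t,x_n)+(V-U)(t)\big). \]
Hence, for bounded $u$, the integrand in
\[ \frac{Z(x_n+u/n)}{\mm_n(x_n)|D(x_n)|^2}=\int e^{g(t)-g(x_n)-\eta n\theta(t,x_n+u/n)}\,d\omega_{n,x_n}(v) \]
is at most $Ce^{-c|v|}$. The integral therefore converges, locally uniformly in $u$, to the positive continuous function $Z_\infty(u)=\int e^{-\eta|u-u'|/(1+x^2)}d\omega'(u')$. The rescaled measure $n\nu_n$ converges to $\omega'/Z_\infty$.

\medskip
\textbf{2)} After the identification, the range of $P_n$ is $\sqrt Z\,H$. Apply Lemma \ref{rat} to $\frac12\log Z$ with $\Lambda=\eta n$ and $k=\lceil\sqrt\eta\,n\rceil$. We get $\sqrt Z=(1+O(\eta^{1/4}))N_1/N_2$. So the projections onto $\sqrt ZH$ and $(N_1/N_2)H$ differ by an operator of norm $O(\eta^{1/4})$ and rank at most $2n$. The spaces $(N_1/N_2)H$ and $H$ share the subspace $\{N_1q/|D|:\deg q<n-2k\}$. So their projections differ by at most $4k$ in the trace norm.

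\medskip
\textbf{3)} On $H$, the quadratic form of $E^*E$ is $\int|h|^2d\nu_n$. If $s_1,\dots,s_n>0$ are its eigenvalues, both trace norms equal $\sum\delta/(s_j+\delta)$. It suffices to show that for any $\delta_n\to0$ the span $H'\subset H$ of the eigenvectors with $s_j\le\delta_n$ has dimension $o(n)$. Let $k_n(x)$ be the diagonal of the reproducing kernel of $H'$ in $L^2(\R)$. Then $\dim H'=\int k_n$ and $0\le k_n\le\varphi'/\pi$. So we only need $k_n(x_n)/n\to0$ along regular sequences.

If this fails, then along a subsequence there are unit vectors $h_n\in H'$ with $|h_n(x_n)|^2\ge\varepsilon n$. The functions $F_n(u)=n^{-1/2}h_n(x_n+u/n)$ have unit norm in $L^2(\R)$. They are reproduced by the kernels
\begin{equation}\label{sine}
\frac1nS\Big(x_n+\frac un,x_n+\frac vn\Big)\longrightarrow\frac{\sin\pi\rho(x)(u-v)}{\pi(u-v)} .
\end{equation}
This convergence is locally uniform. It also holds in $L^2(dv)$, locally uniformly in $u$, because the kernels are bounded by $1/|u-v|$. Hence a subsequence of $F_n$ converges locally uniformly on $\R$ to an entire function $F$ with $F(0)\ne0$ and $|F(u)|\le Ce^{\pi\rho(x)|\im u|}$. Since $\int|h_n|^2d\nu_n\le\delta_n$, Step 1 shows that $F$ vanishes on $\supp\omega'$. By Jensen's formula $\dens\omega'\le\rho(x)$, which contradicts \eqref{thick}.

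\medskip
\textbf{4)} Let $z=x+iy$, $y=l/n$, $l\ge1$. Any trace class operator $X$, in either space, satisfies
\begin{equation}\label{tr}
l^{-1}\int_\R|\tr(w_zX)|\,dx\le\pi\|X\|_1/n .
\end{equation}
Now take $X=E^*(EE^*+\delta)^{-1}$, so that $EX=f_\delta(EE^*)$, $XE=f_\delta(E^*E)$ and $\|X\|_2^2\le n/\delta$. Write $w_z=|\zeta|^2$ with $\zeta(t)=y/(t-z)$. The kernel of $\zeta E-E\zeta$ is bounded by $y/(|s-z||t-z|)$. By \eqref{cell} its Hilbert--Schmidt norm is at most an absolute constant. Since $w_zE-Ew_z=\bar\zeta(\zeta E-E\zeta)+(\bar\zeta E-E\bar\zeta)\zeta$, we get
\[ |\tr(w_zEX)-\tr(w_zXE)|\le C\big(\|X\bar\zeta\|_2+\|\zeta X\|_2\big). \]
The norm of the right side in $L^2(dx)$ is at most $C\sqrt y\,\|X\|_2\le C\sqrt{l/\delta}$. Further, $l^{-1}\tr(w_z\Pi_0)$ is the Poisson integral of $\varphi'/n$ at $z$, and so tends to $\pi\rho$ in $L^1$. Combine these facts with Steps 2 and 3 by means of \eqref{tr}. Then let $n\to\infty$, $l\to\infty$, $\delta\to0$ and $\eta\to0$, in this order.

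\medskip
\textbf{5)} Let $\chi\colon\Omega\to[0,1]$ be continuous with compact support, and let $M\ge1$. Let $S'$ be the operator in $L^2(\nu_n)$ with kernel
\[ \chi(s)\chi(t)S(s,t)\big(1-n|s-t|/M\big)_+ . \]
It is nonnegative by Schur's product theorem. Its kernel is $O(n)$, so \eqref{cell} gives $\|S'\|=O(1)$ and $\|S'\|_2^2=O(n)$.

The function $\varphi'$ varies by a bounded factor on intervals of length $1/n$. So \eqref{cell} gives $\|E\|_2^2\le Cn$ and $\|(1-\chi)E\|_2^2\le Cn\int(1-\chi)\rho+o(n)$. Thus $n^{-1}\|EE^*-\chi EE^*\chi\|_1$ can be made small by the choice of $\chi$. The kernel of $\chi EE^*\chi-S'$ is supported in $\Omega^2$ and bounded by $\min(n/M,1/|s-t|)$, so $\|\chi EE^*\chi-S'\|_2^2\le Cn/M$.

By the resolvent identity, $f_\delta$ is Lipschitz on nonnegative operators in both norms. Also $\|\cdot\|_2^2\le\|\cdot\|_1$ for contractions. Finally, $f_\delta(s)/s$ can be approximated uniformly by polynomials on bounded intervals of $[0,\infty)$. Together with Steps 2 and 3 this shows that, given $\varepsilon>0$, we can successively fix $\eta,\delta,\chi,M$ and a polynomial $f$ with $f(0)=0$ such that
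\[ \|P_n-f(S')\|_2^2\le\varepsilon n\quad\text{for large }n . \]

Let $z=x+il/n$. Since $|\beta_z(s)-\beta_z(t)|^2\le8(w_z(s)+w_z(t))$, we have
\[ \int_\R\|[\beta_z,P_n-f(S')]\|_2^2\,dx\le16\pi l\varepsilon . \]
The kernel of $f(S')$, divided by $n$ and rescaled, is uniformly bounded and vanishes for $|u-v|>M\deg f$. By \eqref{sine} and Step 1 it converges locally uniformly along every regular sequence. In that strip $|\beta_{il}(u)-\beta_{il}(v)|^2\le C/(1+u^2)$. By \eqref{cell} and Step 1, $\|[\beta_z,f(S')]\|_2$ is therefore uniformly bounded and converges along regular sequences. Hence its integral over $\Omega$ converges. Since $\varepsilon$ is arbitrary, $\mathcal D(l)$ exists. Local uniformity follows from Lemma \ref{alg}(ii).

\medskip
\textbf{6)} Let $q\neq0$ be a real linear combination of $p_n$ and $p_{n-1}$. The function $q/p_n$ is constant or maps the upper half-plane into the upper or the lower one. So $q$ has real zeros, and by the Schwarz--Pick lemma
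\begin{equation}\label{SP}
|q'/q-p_n'/p_n|\le1/y\quad\text{at every point }x+iy .
\end{equation}
Let $z=x+i/n$. Kolmogorov's weak type estimate for Cauchy transforms gives $|p_n'(z)/p_n(z)|\lesssim n$. Any polynomial $f$ with real zeros $u_j$ and $|f'(i)/f(i)|\le C$ satisfies $\sum|i-u_j|^{-2}\le C$, and hence
\begin{equation}\label{normal}
\Big|\frac{f(u)}{f(i)}\Big|^2=\prod_j\Big|1+\frac{u-i}{i-u_j}\Big|^2\le e^{2C|u-i|+C|u-i|^2},\qquad u\in\mathbb C .
\end{equation}

We claim that
\begin{equation}\label{samp}
c_n(x):=\inf_q\frac{\int w_zq^2d\mu_n}{\mm_n(x)|q(z)|^2}\gtrsim1 .
\end{equation}
The variables $p_n'(z)/(np_n(z))$ and $A_n(x+il/n)$, $l\in\mathbb N$, are bounded in probability. Hence every subsequence has a further subsequence with a Skorokhod representation in which, almost surely, $x_n$ is regular and all these variables converge. Denote the limit of $A_n(x_n+il/n)$ by $A^l$. By Step 4 and Fatou's lemma, $\liminf_lA^l/l\le\pi\rho(x)$ almost surely. It suffices to show that $\liminf c_n(x_n)>0$ for every such sample.

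Suppose not, and take polynomials $q_n$ for which the quotient in \eqref{samp} tends to zero along a subsequence. By \eqref{SP} and \eqref{normal}, the functions $q_n(x_n+u/n)/q_n(x_n+i/n)$ have an entire limit point $f$ with $f(i)=1$. It vanishes on $\supp\omega'$. By Hurwitz's theorem, \eqref{SP} and Lemma \ref{alg}(ii),
\[ \sum_{u\in\supp\omega'}\frac{l^2}{u^2+l^2}\le A^l+3 . \]
Dividing by $l$ and taking lower limits gives $\dens\omega'\le\rho(x)$. This contradicts \eqref{thick} and proves \eqref{samp}.

Since $|q(x)|\le|q(z)|$, the last assertion of Step 6 follows from \eqref{samp}. Comparing the determinants of the two quadratic forms in \eqref{samp}, and using \eqref{CD} and Lemma \ref{alg}(i), we get $d_n(z)\ge2c_n\mm_nK_n(z)$.

It remains to bound $K_n$ from below. We have $A_n(x+il/n)=\int w_{x+il/n}(t)K_n(t)\,d\mu_n(t)$. The contribution of $|t-x|>L/n$ has integral at most $2l^2/L$ with respect to $x$. So, by Step 4, for each $\varepsilon>0$ there is $L$ such that
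\[ \int_{|t-x|\le L/n}K_n(t)\,d\mu_n(t)\ge1 \]
for large $n$ and all $x\in\Omega$ outside a set of measure $\varepsilon$. The $\mu_n$-measure of this interval is $\lesssim\mm_n(x)$. Uniformly on it, $K_n(t)\le K_n(t+i/n)\lesssim K_n(z)$ by \eqref{CD}, \eqref{normal} and Harnack's inequality. Hence $\mm_nK_n(z)\gtrsim1$.

\medskip
\textbf{7)} Let $q=p_n$ or $p_{n-1}$, with zeros $r_j$. By Step 4, Lemma \ref{alg}(ii) and interlacing, $n^{-1}\sum\delta_{r_j}\to\rho\,dx$ weakly. Write
\[ q(x)^2=e^{n(u_n(x)+C_n)},\qquad u_n(x)=\frac2n\sum_j\log\frac{|x-r_j|}{1+|r_j|} . \]
Then $u_n\to U+c$ in $L^1(\Omega)$ for a constant $c$. By Step 6 and \eqref{sub}, $(u_n+C_n-U)_+\to0$ in measure on $\Omega$. So $\limsup C_n\le-c$.

By upper semicontinuity of the logarithm and continuity of $U$, we have $u_n\le U+c+o(1)$ uniformly on compact sets. Also $u_n(x)\le2\log(1+|x|)$ everywhere. Hence for each $\delta>0$ and large $n$,
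\[ x^2q(x)^2\le e^{nU(x)}(2+|x|)^{\delta n},\qquad x\in\R . \]
If $\delta$ is small, the right side is at most $e^{-\eta n+(1-\eta)nV(x)}$ for $|x|>1+\varepsilon$, with some $\eta>0$. Its integral with respect to $\mu_n$ over this set is thus at most $e^{-\eta n}\|\tilde\mu\|_\eta$.

\medskip
\textbf{8)} Suppose that $c=\inf\mathcal D>0$. Fix $\vartheta>0$ so small that $N=\lceil(1+\vartheta)n\rceil$ satisfies $R_N/R_n\le1+c/8$ for large $n$. The values of $e_m,A_m,d_m,T_m$ for $\mu_n$ at $z$ equal those for $\mu_m$ at $zR_n/R_m$. Thus the previous steps apply to every $m\in[n,N]$, and Lemma \ref{alg}(ii) controls the resulting changes of height.

Since $\mm_N(xR_n/R_N)=\mm_n(x)$, Step 6 gives $T_N(x+i/n)\lesssim T_n(x+i/n)$. By Step 4,
\[ (A_N-A_n)(x+il/n)=l\big(\psi(x)+\varepsilon_{n,l}(x)\big), \]
where $\psi\in L^1(\Omega)$ is fixed, and the $L^1(\Omega)$ norms of $\varepsilon_{n,l}$ are bounded and tend to zero as $n\to\infty$ and then $l\to\infty$. Let $z=x+iL/n$, $L\ge2$. By Lemma \ref{alg}(iii) and (ii),
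\begin{align*}
2\sum_{m=n}^{N-1}e_m(1-d_m-e_m)_+&\le\log\frac{T_N(z)}{T_n(z)}-2(A_N-A_n)(z)\\
&=\log\frac{T_N(x+i/n)}{T_n(x+i/n)}-2\psi+2\int_1^L\varepsilon_{n,l}\,dl-2L\varepsilon_{n,L}+O(\log L).
\end{align*}
So for each $\varepsilon>0$ there is $L$ such that, for large $n$,
\begin{equation}\label{kot}
\sum_{m=n}^{N-1}e_m(z)\big(1-d_m(z)-e_m(z)\big)_+\le\varepsilon L
\end{equation}
on a set $\Omega_n\subset\Omega$ with $|\Omega\setminus\Omega_n|\le c/20$.

We now bound each term from below, uniformly in $m$, for fixed $L$ and large $n$. By Step 5 and the choice of $\vartheta$, $\int_\Omega(1-d_m(z))\,dx\ge c/2$. So $1-d_m(z)\ge c/8$ on a subset of $\Omega$ of measure at least $c/4$. Also $e_m(z)\le c/16$ outside a set of measure $O(L/n)$.

At height $1/n$, Lemma \ref{alg}(i) gives $d_n^2\le4a_n^2n^2e_ne_{n-1}$. Here $d_n\gtrsim1$, $ne_{n-1}\lesssim1$, and $a_n$ is bounded. Hence $ne_n(x+i/n)\gtrsim1$. Above this height, the positive harmonic function $e_n(x+iy)/y$ is the Poisson integral of its values at $y=1/n$. If those values are at least $2c'$ outside a subset of $\Omega$ of measure $\varepsilon'$, then its values at $y=l/n$, with $l\ge1$ bounded, are at least $c'$ outside a subset of measure $2\varepsilon'+o(1)$. Apply this with $m$ in place of $n$. We obtain $c_1>0$, independent of $L$, such that $e_m(z)\ge c_1L/n$ outside a subset of $\Omega$ of measure $c/20$.

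Thus each term in \eqref{kot} is at least $c_1cL/(16n)$ on a subset of $\Omega_n$ of measure $c/8$. Integrating \eqref{kot} over $\Omega_n$ gives $\vartheta c_1c^2/128\le2\varepsilon$, which is false for small $\varepsilon$.

\medskip
\textbf{9)} For $|x|\le1$ put
\[ Q(x)=\begin{pmatrix}1+2\gamma\sigma x&-\gamma x-\sigma\\-\gamma x-\sigma&1\end{pmatrix},\qquad\det Q(x)=\gamma^2(1-x^2). \]
Extend $Q$ continuously by constants to $\R$. It is nonnegative, bounded and uniformly continuous. Let $\mathbf p=(p_n,p_{n-1})^T$ and $y=l/n$. By Step 7,
\[ 2+2\gamma\sigma b_n-2\gamma a_n=\int\mathbf p^TQ\mathbf p\,d\mu_n+o(1)=\frac1{\pi y}\int_\R\tr\big(Q(x)\Gamma_n(x+iy)\big)dx+o(1). \]
Use $\tr(Q\Gamma)\ge2\sqrt{\det Q\det\Gamma}$ and Lemma \ref{alg}(i). This gives
\[ a_n(2+2\gamma\sigma b_n-2\gamma a_n)\ge\frac\gamma\pi\int_\Omega\sqrt{1-x^2}\,d_n(x+iy)\,dx-o(1)\ge\frac\gamma2-\mathcal D(l)-o(1). \]
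Now \eqref{fin} follows from Step 8. \qed

\section{Proof of Theorem \ref{conv}}

\textbf{1) The measure.} Let $n_j$ be the number of points $\xi_k$ in $[j,j+1)$. By (ii) and Jensen's inequality, $|\xi_k|\ge c|k|$ for large $|k|$, and
\begin{equation}\label{count}
\sum_{|j|\le Y}n_j^{1+\delta}=O(Y).
\end{equation}
With (i) this gives $\#\{k:0<\pm\xi_k<Y\}\sim\Delta Y$. The two spectra interlace, so each has half of this density.

We recall three facts from \cite{A}. Each spectrum is the zero set of a linear combination of two entries of the Nevanlinna matrix. These combinations have minimal exponential type, so here they are constant multiples of canonical products of genus zero. If $F$ is the product of the two, the Weyl functions of the two extensions differ by $\mathrm{const}/F$.

The stated order and type follow from the standard asymptotics of canonical products. Taking residues, we see that the sum of the two spectral measures is a multiple of
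\[ \mu=\sum_k\delta_{\lambda_k}/|F'(\lambda_k)| . \]
So $a_n,b_n$ are the Jacobi parameters of $\mu$. After a dilation we may assume that $\Delta=2\Delta_\alpha$, that is, $2\tau=1/\cos\frac{\pi\alpha}2$. The duplication and reflection formulas give
\[ 2^{-\alpha}B\left(\tfrac\alpha2,\tfrac12\right)=B\left(\tfrac\alpha2,1-\alpha\right)\cos\tfrac{\pi\alpha}2 , \]
so the assertion to be proved is exactly \eqref{freud}. By Theorem \ref{main}, it suffices to show that $\mu$ has local statistics and that $\supp\omega^\pm$ are the point processes in (i). We treat the sign $+$.

\medskip
\textbf{2) Unfolding.} Let $\Lambda=\{\pm\xi_k:\xi_k>0\}$ and $G(s)=\prod_{\xi_k>0}(1-s^2/\xi_k^2)$. Put $h_+(r)=\log\frac{1-r^p}{1-r^2}$ and $h_-(r)=\log(1+r^p)$. The functions $k_\pm(t)=h_\pm'(1/t)/t$ are bounded and continuous on $(0,\infty)$, and are $O(t^{-\min(p,2)})$ at infinity. Hence, as $s\to+\infty$,
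\begin{align*}
\frac d{ds}\log\Big|\frac{F(s^p)}{G(s)}\Big|&=\frac1s\sum_{\xi_j\ne0}k_{\sgn\xi_j}\Big(\frac{|\xi_j|}s\Big)+O\Big(\frac1s\Big)\\
&\longrightarrow\Delta\int_0^\infty\log\frac{1-t^{-2p}}{1-t^{-2}}\,dt=\pi\Delta\cot\frac{\pi\alpha}2=1 .
\end{align*}
Thus the mass of $\tilde\mu$ at $\xi_k>0$ is $e^{\epsilon(\xi_k)}/|G'(\xi_k)|$ with $\epsilon'\to0$. By the remark after \eqref{sub}, we may replace $\tilde\mu$ by $\nu=\sum_{t\in\Lambda}\delta_t/|G'(t)|$.

\medskip
\textbf{3) The masses.} For $L\ge1$ write $(G'/G)(s+iL)=\phi_L(s)-i\pi\psi_L(s)$ with real $\phi_L,\psi_L$. Then $\psi_L$ is the Poisson integral of the counting measure of $\Lambda$, and
\[ \phi_L(s)=\mathrm{p.v.}\int_0^\infty\frac{2s\,(\psi_L(t)-\Delta)}{s^2-t^2}\,dt . \]
Fix $r\in(1,1+\delta)$ and put $[f]_r=\limsup_Y(Y^{-1}\int_0^Y|f|^r)^{1/r}$. By \eqref{count}, $[\psi_L]_{1+\delta}$ is bounded uniformly in $L$. So (i) and the ergodic theorem give $[\psi_L-\Delta]_r\to0$ as $L\to\infty$. For $s\in[0,Y]$, apply the M.~Riesz inequality to the part $t<2Y$ of the integral, and bound the kernel by $CY/t^2$ on the rest. We obtain
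\begin{equation}\label{slope}
[\phi_L]_r\le C[\psi_L-\Delta]_r\longrightarrow0,\qquad L\to\infty .
\end{equation}
For $t\in\Lambda$,
\begin{equation}\label{mass}
\log\Big|\frac{G(t+iL)}{G'(t)}\Big|=c_L(t):=\log L+\frac12\sum_{t'\in\Lambda\setminus\{t\}}\log\Big(1+\frac{L^2}{(t-t')^2}\Big).
\end{equation}
On $[j,j+1)$ let $c_L^*$ be the maximum of $c_L$ over the points of $\Lambda$ in this interval, or $0$ if there are none. It is at most $C_L\psi_1(j)(1+\log^+(1/g_j))$, where $g_j$ is the least gap adjacent to these points. By (ii) and H\"older's inequality, $[c_L^*]_r<\infty$.

\medskip
\textbf{4) Convergence.} Fix $\eta,\varepsilon>0$. By \eqref{slope} we can choose $L$, and then $C$, so that $|\phi_L|$ and $(c_L^*-C)_+$ have arbitrarily small upper means. Apply the Hardy--Littlewood maximal inequality to these two functions and to the counting measure of $\Lambda$, and use (i). We find that, for $s>0$ outside a set of upper density $\varepsilon$,
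\begin{gather*}
\Big|\log\Big|\frac{G(s+iL)}{G'(t)}\Big|\Big|\le\frac\eta2|t-s|+C'\quad\text{for all }t\in\Lambda,\\
\operatorname{dist}(s,\Lambda)\le C',\qquad \#(\Lambda\cap[s-u,s+u])\le C'(1+u)\quad\text{for all }u>0 .
\end{gather*}
For such $s$ we have $\|\nu(s+\cdot)\|_\eta\le C''\|\nu(s+\cdot)\|_1<\infty$. Hence the normalised translates $\omega_s$ of $\nu$ are tight in $\mathcal M$.

Let $(\Lambda_\infty,\omega)$ be a limit point in law of $(\Lambda-s,\omega_s)$. By (ii), $\Lambda_\infty$ has no multiple points. By the bounds just obtained, $\supp\omega=\Lambda_\infty$.

By \eqref{mass}, the logarithm of the ratio of the masses at $t,t'\in\Lambda\cap[s-u,s+u]$ differs from $c_L(t)-c_L(t')$ by at most $\int_{s-u}^{s+u}|\phi_L|$. For fixed $L$ the sums in \eqref{mass} converge jointly in law to the same sums for $\Lambda_\infty$, since their tails are small in mean. By \eqref{slope}, the ratios of the masses of $\omega$ are therefore limits in probability, as $L\to\infty$, of fixed functions of $\Lambda_\infty$. So the law of $\omega$ is unique, and $\omega_s$ converges in law. Finally, by ergodicity $\dens\omega=\Delta>\Delta_\alpha$ almost surely. \qed

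\begin{center}\textbf{Overview}\end{center}

We conclude with the role of the two hypotheses of Theorem \ref{main} and its meaning for birth--death processes.

\textbf{1)} \emph{The constant $\Delta_\alpha$ is sharp.} The measure $\sum_ke^{-|k|h}\delta_{\xi^{-1}(kh)}$ satisfies \eqref{freud} if and only if $1/h\ge\Delta_\alpha$. Sufficiency is Theorem \ref{main}. Conversely, computing the traces of powers of the truncated Jacobi matrix shows that \eqref{freud} forces the zeros of $p_n$, divided by $R_n$, to have the limit density $\rho$. There is at most one zero between consecutive atoms, so $\rho\le|V'|/h$. Now let $x\to0$ in \eqref{crit}.

\textbf{2)} \emph{The existence of the limit law cannot be replaced by two-sided bounds on the weight.} Let $p_n$ be orthonormal for $w=e^{-|x|^\alpha}$. By \cite{KM}, locally uniformly on $(0,1)$,
\[ R_n(p_n^2w)(R_nx)=\frac2{\pi\sqrt{1-x^2}}\cos^2\Big(\pi n\int_x^1\rho-\frac12\arcsin x\Big)+o(1). \]
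At the point $R_nx$ the phases for $n$ and $n-1$ differ by $\arccos x+o(1)$. Hence $\int_{I_n}|p_n^2-p_{n-1}^2|w\ge c>0$ for $I_n=[R_n/3,R_n/2]$ and large $n$. The formula also shows that almost all the mass of $p_n^2w$ lies where $|x|$ is comparable with $R_n$.

Take a rapidly growing sequence $n_k$. Put $f=\sgn(p_{n_k}^2-p_{n_k-1}^2)$ on $I_{n_k}$, and $f=0$ elsewhere. Passing from $w$ to $(1+sf)w$ multiplies the squared norm of the $n$-th monic orthogonal polynomial by $1+s\int fp_n^2w+O(s^2)$, uniformly in $n$. So for small $s>0$ and large $k$, the number $a_{n_k}^2$ is multiplied by at least $1+cs/2$, while the products $a_1\cdots a_n$ change by bounded factors. Therefore $a_n/R_n$ has no limit for the new weight.

\textbf{3)} \emph{Birth--death processes.} Consider a process with no killing at $0$. Suppose that its polynomials are orthogonal with respect to the image under $x\mapsto x^2$ of a symmetric measure satisfying the hypotheses of Theorem \ref{main}. Its birth and death rates are $a_{2n+1}^2$ and $a_{2n}^2$. Both are therefore asymptotic to $\frac14(2\kappa n)^{2/\alpha}$.

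\end{document}
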